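# Critical Exponents of $N$-component Superconductors to Order $1/N^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the critical exponents of the three-dimensional abelian Higgs model with $N$ complex scalar fields to second order in $1/N$. At the stable charged fixed point we find

$$\eta=-\frac{20}{\pi^2N}+\frac{16(956-63\pi^2)}{9\pi^4N^2},\qquad \eta_q=1-\frac{32}{\pi^2N}+\frac{128(158-9\pi^2)}{9\pi^4N^2},$$

$$\nu=1-\frac{48}{\pi^2N}+\frac{8(29936-2733\pi^2)}{9\pi^4N^2}.$$

Here $\eta$ refers to the charged field in Landau gauge and $\eta_q$ to the gauge-invariant order parameter. The calculation is analytic, involves no truncation at this order, and is independent of the cut-off function. The new terms bring $\eta$ and $\eta_q$ closer to published lattice values. For $\nu$ a sizeable difference remains.

## 1 Introduction

A charged scalar coupled to a fluctuating photon describes the critical region of a superconductor. With $N$ scalar fields the same theory is used for deconfined quantum critical points of $SU(N)$ magnets [1]. Its transition can be continuous only if the renormalisation group flow has a stable charged fixed point. Halperin, Lubensky and Ma [2] showed that near four dimensions this requires $N>183$. They also obtained $\eta$ and $\nu$ to first order in $1/N$ in three dimensions.

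Several methods have since been applied to the fixed point. Bergerhoff, Litim, Lola and Wetterich [3] solved a truncated flow equation for the average action. They found a fixed point for every $N$, with $\eta\simeq-0.31/N$ and $\nu\simeq1-1.38/N$ at large $N$. The $\epsilon$-expansion has reached four loops, but its resummation at $\epsilon=1$ remains uncertain [4]. Lattice simulations find continuous transitions for $N\geq10$ and first-order ones for $N=2,4$, and give exponents for $N=10,15,25$ [5–7].

The $1/N$-expansion is controlled directly in three dimensions. Its first order has been rederived and extended to other operators, including the order parameter [8], and the $1/N$ corrections to current correlators are known [9, 10]. Exponents at order $1/N^2$ have long been available for the $O(n)$ model [11] and for fermionic gauge theories [12]. To our knowledge they have not been computed for the abelian Higgs model. Their absence is noted in [13], and the lattice analysis [6] treats them as fit parameters.

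In this paper we compute these terms. Two features of three dimensions make this possible in closed form. The part of a scalar loop that determines the exponents is an algebraic function of the momenta. In addition, every second-order graph reduces to an integral over the shape of one triangle. We work order by order in $1/N$, at the usual level of rigour of renormalised perturbation theory.

In section 2 we derive a flow equation for the scalar propagator, and in section 3 we recover the first order. Section 4 gives the corrections to the propagators of the photon and of the auxiliary field. Section 5 treats the remaining graphs. In section 6 we assemble and test the exponents, and in section 7 we compare them with earlier work. Section 8 contains our conclusions. Vertices and integrals are derived in two appendices.

## 2 Effective action and flow equation for the scalar propagator

We trade the quartic coupling for an auxiliary field $\sigma$. At the charged fixed point the terms $\sigma^2$ and $F_{\mu\nu}^2$ are irrelevant, which leaves

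$$\mathcal L=|(\partial_\mu-iA_\mu)\varphi_a|^2+\sigma|\varphi_a|^2,\qquad a=1,\dots,N. \tag{1}$$

We use Landau gauge and write $\sigma=s+\sigma'$, where $s$ is the background and $\sigma'$ has no tadpoles. Integrating out the scalars gives the action $N\,{\rm Tr}\ln H$, with

$$H=k^2+s+Y+S,\qquad Y=\sigma'-k\cdot A-A\cdot k,\qquad S=A^2. \tag{2}$$

The scalar propagator is $\langle H^{-1}\rangle$, so each of its graphs has one open scalar line and a number of closed loops.

We give the open line its own mass term $s_0$. A source for the order parameter $Q_{ab}=\varphi_a^*\varphi_b-\delta_{ab}|\varphi|^2/N$ is traceless. At linear order it therefore shifts only $s_0$, whereas the background of $\sigma$ shifts $s_0$ and $s$ together.

As a regulator we multiply each leading-order $\sigma$ or photon propagator by a smooth, rapidly decreasing function $w(p/\Lambda)$ with $w(0)=1$. This amounts to adding an irrelevant gauge-invariant term to the action. Powers of $\Lambda$ are removed by counterterms $|\varphi|^2$ and $|\varphi|^4$. The inverse scalar propagator then has the form

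$$\Gamma=Zk^2+Z_0s_0+Z_1s+\dots$$

The terms linear in the background need a definition. If the background carries a small momentum $\mu$, the response has a part proportional to $1/\mu$, up to logarithms, which comes from the expectation value of $|\varphi|^2$. It also has a $\mu$-independent part, and this defines $Z_0$ and $Z_1$. One obtains it by expanding the integrands in $s$ and $s_0$ and discarding power-like infra-red divergences. In a closed loop this means keeping the part that is even in $\sqrt s$.

At fixed external momenta, scaling requires

$$Z\propto\Lambda^{\eta},\qquad Z_0/Z\propto\Lambda^{1-\Delta_Q},\qquad (Z_0+Z_1)/Z\propto\Lambda^{\Delta_\sigma-2},$$

where $\Delta_Q=(1+\eta_q)/2$ and $\Delta_\sigma=3-1/\nu$. Let $z$, $z_0$ and $z_0+z_1$ be the derivatives of $\ln Z$, $\ln Z_0$ and $\ln(Z_0+Z_1)$ with respect to $\ln\Lambda$. Then

$$\eta=z,\qquad \eta_q=1-2(z_0-z),\qquad \nu^{-1}=1-(z_0+z_1-z). \tag{3}$$

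Let $X$ be any of $Z$, $Z_0$, $Z_0+Z_1$, and write $\int_p=\int d^3p/(2\pi)^3$. At zero external momentum, with the factors $w$ understood,

$$X=1+\frac8N\int_pf_1+\Big(\frac8N\Big)^2\int_p\int_qf_2+\dots$$

Here $f_1=c_X/p^3$, and $f_2$ is homogeneous of degree $-6$.

These integrals need an infra-red cut-off, but $\partial\ln X/\partial\ln\Lambda$ does not. The derivative puts one momentum at the scale $\Lambda$. The region where the other momentum is soft then cancels against the term $-\frac12f_1f_1$ in the expansion of $\ln X$.

Now consider the triangle with sides $p$, $q$ and $r=|\mathbf p+\mathbf q|$. At fixed shape, the integral over its size is that of a total derivative of the product of the $w$'s, and equals one. Hence

$$\frac{\partial\ln X}{\partial\ln\Lambda}=g\,c_X+g^2\big[f_2-\tfrac12f_1f_1\big]+O(g^3),\qquad g=\frac4{\pi^2N}, \tag{4}$$

where

$$[f]=\int_0^\infty dx\,x^2\,\langle f\rangle\Big|_{p=1,\;q=x}$$

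and $\langle\cdot\rangle$ is the average over the angle $\theta$ between $\mathbf p$ and $\mathbf q$. The function $w$ has dropped out. Equation (4) is a cut-off version of infra-red rearrangement and of the scheme of Derkachov and Manashov [14].

Single terms in (4) diverge when one side of the triangle becomes small. We require the ratio of the soft to the hard momentum to exceed $\varepsilon$, and from now on $[f]$ denotes the part that remains after dropping $\ln\varepsilon$ and powers of $1/\varepsilon$. The powers belong to the counterterms or to the $1/\mu$ response. The logarithms cancel in the sum, as we verify in section 6.

With this convention $[f]$ vanishes for a power of $x$ times a polynomial in $\cos\theta$. In particular $[f_1f_1]=0$. When both hard sides are $\sigma$ or photon lines, the divergence is at most linear with an even angular coefficient. Either hard side, or their mean, may then be used in the ratio.

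Throughout we abbreviate

$$c=\cos\theta,\qquad y=\mathbf p\cdot\mathbf q,\qquad t=p+q-r,\qquad h=p+q+r.$$

## 3 Scaling solution at leading order

The scalar bubble (appendix A) gives the propagators $(8/N)\,d_\sigma$ and $(8/N)\,d_AP_p$, where $P_p$ is the transverse projector and

$$d_\sigma(p)=-p,\qquad d_A(p)=\frac{2p}{p^2+4s}. \tag{5}$$

We define

$$G_k=\frac1{k^2+s_0},\qquad v_p(k,k')=d_\sigma(p)+4d_A(p)\,kP_pk'.$$

The one-loop term of $\Gamma$ is

$$\frac8N\int_p\big\{2d_A(p)-v_p(k,k)\,G_{k+p}\big\}. \tag{6}$$

After angular averaging, the coefficient of $p^{-3}$ in the bracket is $(\frac13-\frac{16}3)k^2-s_0-16s$. Thus

$$z=-5g,\qquad z_0=-g,\qquad z_1=-16g, \tag{7}$$

and (3) reproduces the known first-order exponents [2, 8].

At second order there are three classes of graphs:

1. the graph (6) with a corrected $\sigma$ or photon propagator;
2. graphs with two $\sigma$ or photon lines, both ending on the open line;
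3. graphs with three lines joining the open line to a closed loop.

Charge conjugation forbids closed loops with an odd number of photons. The only cubic vertices are therefore $\sigma\sigma\sigma$ and $\sigma AA$.

## 4 Corrections to the propagators

We write the corrected propagators as

$$d_\sigma=-p\Big\{1+g\Big(\delta_0+\delta_1\frac s{p^2}\Big)\Big\},\qquad d_A^{-1}=\frac p2\Big\{1+\frac{4s}{p^2}+g\Big(b_0+b_1\frac s{p^2}\Big)\Big\}.$$

The one-loop correction to a kernel is $\frac12V_4D-\frac12V_3DDV_3$, where $D$ is a propagator and $V_3$, $V_4$ are derivatives of $N\,{\rm Tr}\ln H$. With the external momentum set to one,

$$\delta_0+\delta_1s=[d_\sigma\kappa_{\sigma\sigma}]+[d_A\kappa_{\sigma A}(1,x)]-2[(8T)^2d_\sigma d_\sigma]-2[Wd_Ad_A], \tag{8}$$

$$b_0+b_1s=[d_\sigma\kappa_{\sigma A}(x,1)]+[d_A\kappa_{AA}]-4[Wd_\sigma d_A]. \tag{9}$$

The kernels are derived in appendix A. Put $\bar p=p^2+4s$ and $\bar q=q^2+4s$. To first order in $s$,

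$$T=\frac1{8pqr}\Big(1-\frac{2s\sin^2\theta}{r^2}\Big),\qquad W=\frac{2t^2}{r^2h^2}+s\,\frac{t^2\{r^2+(p-q)^2\}}{p^2q^2r^4},$$

$$\kappa_{\sigma\sigma}=\frac2{p^2q^2}\Big\{\frac cr+\frac1{cr}-\frac{s\sin^2\theta}{r^3}\Big(6c+\frac2c\Big)\Big\},$$

$$\kappa_{\sigma A}(p,q)=-16\Big(4+\frac{2p^2}y\Big)T-\bar q\,\kappa_{\sigma\sigma},$$

$$\kappa_{AA}=\frac4p+\frac4q-\frac4r+32(p^2+q^2+4s)\Big(2+\frac{p^2+q^2}y\Big)T+\bar p\bar q\,\kappa_{\sigma\sigma}. \tag{10}$$

In $W$ the $\sigma$ line has momentum $r$. In $\kappa_{\sigma A}$ it has momentum $p$.

All terms reduce to the integrals $I_i(n)$ and $J_i$ of appendix B. For (8) we find

$$U\equiv[d_\sigma\kappa_{\sigma\sigma}]=-2I_2(1)-2I_5(1)+s\{12I_4(1)+4I_6(1)\}=\tfrac29-8s,$$

$$\begin{aligned}{}[d_A\kappa_{\sigma A}]&=2U-16I_1(0)-8I_5(-1)+s\{64I_1(-2)+32I_3(0)+32I_5(-3)+16I_6(-1)\}\\&=\pi^2-\tfrac{140}9,\end{aligned}$$

$$-2[(8T)^2d_\sigma d_\sigma]=-2I_1(1)+8sI_3(1)=1+8s,$$

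$$-2[Wd_Ad_A]=-16J_5+s(128J_6-8J_7)=-8+32s.$$

For (9) we find

$$[d_\sigma\kappa_{\sigma A}]=-(1+4s)U+8I_1(2)+4I_5(3)-s\{16I_3(2)+8I_6(3)\}=-\tfrac89-\tfrac{16}9s,$$

$$\begin{aligned}{}[d_A\kappa_{AA}]={}&-2(1+4s)U+16I_1(0)-8I_1(1)+16I_1(2)+8I_5(-1)+16I_5(1)+8I_5(3)\\
&+32s\{I_1(-1)-2I_1(-2)-I_3(0)-I_3(2)-I_5(-3)-I_5(-1)\}\\
&-16s\{I_6(-1)+2I_6(1)+I_6(3)\}\\
={}&\tfrac{164}9-\pi^2+\big(\tfrac{400}9+4\pi^2\big)s,\end{aligned}$$

$$-4[Wd_\sigma d_A]=16J_8+s(8J_{10}-64J_9)=\tfrac{16}3+\big(\tfrac{76}3\pi^2-240\big)s.$$

Adding these,

$$\delta_0=\pi^2-\frac{67}3,\qquad\delta_1=32,\qquad b_0=\frac{68}3-\pi^2,\qquad b_1=\frac{88\pi^2-592}3. \tag{11}$$

Inserting the corrected propagators into (6) gives the following coefficients of $g^2$:

$$z:\ \tfrac13\delta_0+\tfrac{16}3b_0,\qquad z_0:\ -\delta_0,\qquad z_1:\ \delta_1+4(8b_0-b_1). \tag{12}$$

## 5 Graphs with two and three lines

**Two lines.** The expansion of $\langle H^{-1}\rangle$ in $Y$ and $S$ gives five irreducible terms of $\Gamma$. In units of $(8/N)^2$ their integrands are

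$$\begin{aligned}
&{\rm(a)}\quad-2(1+c^2)\,d_A(p)d_A(q)\,G_{k+r},\\
&{\rm(b)}\quad 8\,d_A(p)d_A(q)\;kP_pP_qk\;G_{k+p}G_{k+q},\\
&{\rm(c)}\quad 16\,d_A(p)d_A(q)\;(k+p)P_qP_pk\;G_{k+p}G_{k+r},\\
&{\rm(d)}\quad v_p(k,k)\,G_{k+p}^2\,\{2d_A(q)-v_q(k+p,k+p)\,G_{k+r}\},\\
&{\rm(e)}\quad-v_p(k,k+q)\,v_q(k+p,k)\,G_{k+p}G_{k+q}G_{k+r}.
\end{aligned}$$

Graph (a) has two seagull vertices, and (b) and (c) have one. Graph (d) is the self-energy insertion and (e) the crossed graph. We evaluate them with (B.1) and (B.2).

The coefficient of $s_0$ receives

$${\rm(a)}\ \Big[\frac{8(1+c^2)}{xr^4}\Big]=-16,\qquad{\rm(e)}\ \Big[\frac{1+x^{-2}+r^{-2}}{xr^2}\Big]=\frac32,$$

$${\rm(d)}\ \Big[\frac8x+\Big(x-\frac{8\sin^2\theta}x\Big)\Big(\frac2{r^2}+\frac1{r^4}\Big)\Big]=-\frac{71}6.$$

The coefficient of $s$ receives

$${\rm(a)}\ \Big[\frac{32(1+c^2)(1+x^{-2})}{xr^2}\Big]=\frac{1024}9,\qquad{\rm(d)}\ \Big[\frac{16}{x^3}-\frac{32\sin^2\theta}{x^3r^2}\Big]=-\frac{64}9.$$

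For the coefficient of $k^2$ we average over the direction of $k$. Graph (b) has zero finite part. Graphs (a) and (c) give

$${\rm(a)}\ \Big[-\frac{8(1+c^2)}{3xr^4}\Big]=\frac{16}3,\qquad{\rm(c)}\ \frac{64}3\Big[\frac2{xr^2}-\frac{(1+x^2)\sin^2\theta}{xr^4}\Big]=\frac{256}{27}.$$

The $\sigma\sigma$, $\sigma A$ and $AA$ parts of (e) are

$$-\Big[\frac{1+x^{-2}+r^{-2}}{3xr^2}+\frac2{3x^3}+\frac{2(2-x^2-x^{-2})}{3xr^4}\Big]=-\frac12,$$

$$\frac{32}3\Big[\frac{c^2}{x^3r^2}-\frac{\sin^2\theta}{x^3r^4}\Big]=\frac{64}{27},\qquad\frac{64}3\Big[\frac{c\sin^2\theta}{x^2r^2}\Big]=-\frac{128}{27}.$$

In (d) we insert a factor $q^\alpha$ and take the constant term at $\alpha=0$. The inner loop, together with $G_{k+p}^2$, is then $|k+p|^{\alpha-2}$ times

$$\Big[\frac{x^\alpha}{r^2}\Big(x-\frac{8\sin^2\theta}x\Big)\Big]=\frac5\alpha-\frac53+O(\alpha).$$

Expanding the outer loop to order $k^2$ multiplies this by $\frac{16}3-\frac16(\alpha-1)(\alpha-2)$. The constant term of the product is $-35/6$.

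**Three lines.** In units of $(8/N)^2$, the three-point functions are

$$\langle\sigma\sigma\sigma\rangle=16\,pqr\,T,\qquad C_{\mu\nu}\equiv\langle A_\mu(p)A_\nu(q)\sigma\rangle=16\,r\,d_A(p)d_A(q)\,V_{\mu\nu},$$

with $V_{\mu\nu}$ from (A.2).

The three-$\sigma$ graph has the integrand $2(1-2s\sin^2\theta/r^2)\,G_{k+p}G_{k-q}$. Only its coefficient of $s$ has a finite part, namely $-4[\sin^2\theta/(x^2r^2)]=-\pi^2/2$.

The $\sigma AA$ graphs have the integrand

$$-2\,{\rm tr}\,C\;G_{k+r}+4\,kCk\;G_{k+p}G_{k-q}+8\,kC(k+p)\;G_{k+p}G_{k+r}.$$

At $s=0$ one has ${\rm tr}\,C=-4t^2/(p^2q^2)$. After symmetrising in $p$ and $q$, the three coefficients are

$$k^2:\quad\Big[\frac{8t^2}{3p^2q^2}\Big(\frac1{r^4}-\frac2{p^2q^2}-\frac{2(p^2+q^2)(p-q)^2}{p^2q^2r^4}\Big)\Big]=\frac83(J_1-2J_2-2J_3)=-\frac{40}3-2\pi^2,$$

$$s_0:\quad-8J_1=40-2\pi^2,$$

$$s:\quad-32J_4+\Big[\frac{64}{p^2q^2r^2}-\frac{16(p^2+q^2+r^2)\sin^2\theta}{p^2q^2r^4}\Big]=-32J_4+10\pi^2=-64-6\pi^2.$$

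## 6 Critical exponents

Table 1 collects the results of sections 4 and 5.

| | $z$ | $z_0$ | $z_1$ |
|---|---|---|---|
| corrected lines | $\frac{1021}9-5\pi^2$ | $\frac{67}3-\pi^2$ | $\frac{4640}3-\frac{448}3\pi^2$ |
| two lines | $\frac{55}9$ | $-\frac{79}3$ | $\frac{320}3$ |
| three lines | $-\frac{40}3-2\pi^2$ | $40-2\pi^2$ | $-64-\frac{13}2\pi^2$ |
| sum | $\frac{956}9-7\pi^2$ | $36-3\pi^2$ | $\frac{4768}3-\frac{935}6\pi^2$ |

**Table 1.** Coefficients of $g^2$.

With (3) and (7) we obtain, up to terms of order $g^3$,

$$\boxed{\begin{aligned}
\eta&=-5g+\Big(\frac{956}9-7\pi^2\Big)g^2,\\
\eta_q&=1-8g+\Big(\frac{1264}9-8\pi^2\Big)g^2,\\
\nu^{-1}&=1+12g-\Big(\frac{13672}9-\frac{911}6\pi^2\Big)g^2,
\end{aligned}\qquad g=\frac4{\pi^2N}.} \tag{13}$$

These are the expressions quoted in the abstract. Since the last coefficient is a difference of large numbers, we have tested the calculation in several ways.

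*Logarithms.* According to (4), the coefficient of $\ln(1/\varepsilon)$ in $[f_2]$ must equal $c_X^2$. This requires $25$ for $z$, $1$ for $z_0$ and $17^2-1=288$ for $z_1$. The three rows of table 1 contribute

$$8+\tfrac{83}3-\tfrac{32}3=25,\qquad-24-7+32=1,\qquad192+96+0=288.$$

The terms whose hard subgraph carries $w^2$ instead of $w$ balance by themselves, as independence of $w$ requires. They give $\frac{32}3-\frac{32}3$, $-32+32$ and $256+16=(-16)(-17)$.

*The ungauged model.* Without photons one has $\delta_0=\frac{11}9$ and $\delta_1=0$. The two-line graphs give $-\frac{19}{27}$ for $z$ and $\frac{11}9$ for $z_0$. The sums in table 1 become $-\frac8{27}$, $0$ and $-\frac{\pi^2}2$. With $n=2N$ this yields

$$\eta=\frac8{3\pi^2n}-\frac{512}{27\pi^4n^2},\qquad\nu=1-\frac{32}{3\pi^2n}+\frac{32(112-27\pi^2)}{27\pi^4n^2},$$

which are the known $O(n)$ exponents [11].

*Gauge dependence.* A longitudinal term in the photon propagator can shift $z$ and $z_0$ only at order $g$. Recomputing the two-line graphs with $P_p$ replaced by the unit matrix gives $\frac{55}9$ and $-\frac{79}3$ again.

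*Currents.* At $s=0$, the first two terms of (9) give the relative correction $\{208/(3\pi^2)-4\}/N$ to the flavour current correlator. For the topological current the correction is $-gb_0=\{4-272/(3\pi^2)\}/N$. Both agree with table 2 of [10]. The earlier numerical values in [9] differ from these.

*Conformal symmetry and $b_1$.* Add a source term $-j\sigma$ to (1). The correlator $\langle AA\sigma\rangle$ has a single parity-even conformal structure, so the terms of the photon kernel linear in $s$ and in $j$ are related. In the holographic representation of this structure [15], both are moments of $e^{-2p\zeta}$ over the radial coordinate $\zeta$. With $\Delta=\Delta_\sigma$, the ratio of the two coefficients is

$$\frac{4^{3-2\Delta}\,\Gamma(\Delta+1)\Gamma(\frac32-\Delta)}{\Gamma(4-\Delta)\Gamma(\Delta-\frac32)\,\langle\sigma\sigma\rangle(p)}=-\frac{1-6g}{\langle\sigma\sigma\rangle(p)}.$$

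The term linear in $j$ must therefore be $j(2+g\beta)$, with

$$\beta=\tfrac12b_1+2\delta_0+12=\tfrac13(50\pi^2-394).$$

We can also compute $\beta$ directly, in a constant condensate $|\varphi|^2=j$. Opening a photon line in the graphs of section 5 at $k=0$ gives $-\frac{40}3+4J_4$. The condensate further multiplies the internal lines of (9) by $1-16j/(Nq)$ for $\sigma$ and by $1-32j/(Nq)$ for the photon. This adds $2+(4\pi^2-8)-16(J_6+2J_9)$. The total is again $\frac13(50\pi^2-394)$.

*Conformal symmetry and $\delta_1$.* At leading order $\langle\sigma\sigma\sigma\rangle$ is constant in momentum space. Its true contact part is proportional to the coefficient of $j^3\ln\Lambda$ in the one-loop energy of the ordered phase, divided by $1-\nu$. In the ungauged model this accounts for the whole constant. Photons multiply the numerator by $1+2\cdot2^3=17$ and the denominator by $9$. The remaining fraction $-\frac89$ must carry the conformal factor $1+3(\Delta_\sigma-2)\ln h$. Expanding in a soft $\sigma$ momentum gives $\delta_1=(-\frac89)\cdot3\cdot(-12)=32$, in agreement with (11).

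## 7 Results and comparison with earlier estimates

Table 2 compares the coefficients in (13) with previous values.

| | $\eta$ | $\eta_q-1$ | $\nu-1$ |
|---|---|---|---|
| Order $1/N$, average action [3] | $-0.31$ | | $-1.38$ |
| Order $1/N$, refs. [2, 8] and eq. (13) | $-2.026$ | $-3.242$ | $-4.863$ |
| Order $1/N^2$, fit to lattice data [6] | | $7.0(5)$ | $10.5(5)$ |
| **Order $1/N^2$, eq. (13)** | **6.100** | **10.100** | **27.033** |

**Table 2.** Coefficients of the large-$N$ expansion.

Ref. [3] questioned large-$N$ calculations in fixed dimension because they seemed to need an infra-red cut-off chosen by hand. Equation (4) needs none, and it confirms the first-order coefficients of [2]. The difference from [3] probably arises because a photon kernel proportional to $p^2$ cannot represent the kernel proportional to $|p|$ in (5).

The fitted coefficients of [6] are effective values for $10\leq N\leq25$ and absorb all higher orders. Table 3 gives a direct comparison. The values of $\nu$ are obtained from the series for $\nu^{-1}$.

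| | $N$ | first order | second order | lattice [5–7] |
|---|---|---|---|---|
| $\eta$ | 25 | $-0.0811$ | $-0.0713$ | $-0.069(1)$ |
| $\eta_q$ | 25 | 0.870 | 0.886 | 0.882(2) |
| | 15 | 0.784 | 0.829 | 0.815(3) |
| | 10 | 0.676 | 0.777 | 0.74(2) |
| $\nu$ | 25 | 0.837 | 0.841 | 0.817(7) |
| | 15 | 0.755 | 0.764 | 0.728(5) |
| | 10 | 0.673 | 0.688 | 0.64(2) |

**Table 3.** Exponents at finite $N$.

For $\eta$ the new term removes about four fifths of the difference from the lattice value. For $\eta_q$ it reduces the difference at all three values of $N$, and the remainder is compatible with a single term of about $-45/N^3$.

For $\nu$ the new term does not improve the agreement. The series for $\nu^{-1}$ gives values 3 to 8 per cent above the lattice results, and the series for $\nu$ itself lies higher still. At $N=25$ the first-order series for $\nu$ gives $0.805$, close to the lattice value, but (13) shows that this closeness is accidental. Closing the gap would require a $1/N^3$ coefficient of a few hundred in $\nu^{-1}$, to be compared with $(48/\pi^2)^3\approx115$. Slowly decaying corrections to scaling in the simulations could also contribute. We cannot decide between these explanations.

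## 8 Conclusions

We have obtained $\eta$, $\eta_q$ and $\nu$ for the three-dimensional abelian Higgs model in closed form through order $1/N^2$. This is one order beyond the results known since 1974 for $\eta$ and $\nu$. The other thermodynamic exponents follow from the scaling relations, for example $\alpha=2-3\nu$ and $\gamma=\nu(2-\eta_q)$. The coefficients in (13) provide exact constraints for truncated flow equations and for fits to lattice data.

The expansion does not determine the smallest $N$ for which the fixed point exists, and it should not be extrapolated to $N=1$. Simulations at larger $N$ would give the most direct test of the result for $\nu$.

## Appendices

### A Functional derivatives of the effective action

**Scalar integrals.** We need only the parts even in the masses. The tadpole is odd. The bubble $(4\pi p)^{-1}\arctan\{p/(m_0+m_1)\}$ has the even part $B_p=1/(8p)$. This does not depend on the masses, so bubbles with a doubled line vanish. The $\sigma$ kernel is $-NB_p$ and the transverse photon kernel is $\frac N2(p^2+4s)B_p$, which gives (5).

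The triangle [16] equals $(4\pi\mathcal D)^{-1}\arctan(\mathcal D/\mathcal C)$. With $e_{ij}=m_i^2+m_j^2+k_{ij}^2$, where $k_{ij}$ is the momentum entering between lines $i$ and $j$,

$$\mathcal D^2=4m_0^2m_1^2m_2^2+e_{01}e_{02}e_{12}-\sum_{\rm cyc}m_0^2e_{12}^2,\qquad\mathcal C=2m_0m_1m_2+\sum_{\rm cyc}m_0e_{12}.$$

Since $\mathcal C$ is odd, the even part is $1/(8\mathcal D)$. For equal masses,

$$T=\frac1{8\mathcal D},\qquad T'=-\frac{yr^2}{\mathcal D^2}\,T,\qquad\mathcal D^2=p^2q^2(r^2+4s\sin^2\theta). \tag{A.1}$$

Here $T'=-\partial T/\partial m_0^2$ is the triangle in which the line between $p$ and $q$ is doubled.

**Cubic vertices.** These are $2NT$ for $\sigma\sigma\sigma$ and $2NV_{\mu\nu}$ for $\sigma AA$, with

$$V_{\mu\nu}=\int_k\frac{(2k+p)_\mu(2k-q)_\nu}{L_0L_1L_2}-\delta_{\mu\nu}B_r.$$

The denominators $L_0,L_1,L_2$ belong to the momenta $k$, $k+p$, $k-q$. By transversality, $V=V_n\,nn+V_\parallel\,e_pe_q$. The unit vector $n$ is normal to the triangle, while $e_p\perp p$ and $e_q\perp q$ lie in its plane, with $e_p\cdot e_q=-c$.

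The identity $(2k+p)\cdot(2k-q)=2L_0+L_1+L_2-p^2-q^2-y-4s$ gives the trace

$$V_n-cV_\parallel=B_p+B_q-B_r-(p^2+q^2+y+4s)T.$$

For $V_n$ we use $k_n^2=L_0-s-k_\parallel^2$. The in-plane part $k_\parallel$ is linear in $L_1-L_0$ and $L_2-L_0$, so that

$$V_n=-\Big(\frac{r^2}{\sin^2\theta}+4s\Big)T+\frac{\sum_{\rm cyc}p(q^2+r^2-p^2)}{16p^2q^2\sin^2\theta}-B_r.$$

To first order in $s$,

$$V_n=-\frac t{8rh}-\frac s{4pqr},\qquad V_\parallel=-\frac t{8rh}+s\,\frac{r^4-(p^2-q^2)^2}{16p^2q^2r^3}. \tag{A.2}$$

The function $W$ of section 4 is $64(V_n^2+V_\parallel^2)$.

**Quartic vertices.** Let $G=(k^2+s)^{-1}$ and let $D_a=8d_a/N$. We define the kernels by

$$N\Big\langle-\tfrac12{\rm Tr}(GS)^2+{\rm Tr}\,GS(GY)^2-\tfrac14{\rm Tr}(GY)^4\Big\rangle=\frac N{32}\sum_{a,b}\int_p\int_qD_a(p)D_b(q)\,\kappa_{ab}.$$

Closed loops are gauge invariant, so we may replace $P_p$ by the unit matrix. All numerators then become polynomials in the denominators, as in the reduction of Campostrini and Rossi [17].

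In the planar contraction of $(GY)^4$, photon $p$ gives the factor $2L_0+2L_1-\bar p$ and photon $q$ gives $2L_0+2L_2-\bar q$.

In the crossed contraction, let $L_0,\dots,L_3$ belong to $k$, $k+p$, $k+q$, $k+p+q$, and let $L$ be their sum. The photons give the factors $L-\bar p-2q^2$ and $L-\bar q-2p^2$. We use $L_0+L_3-L_1-L_2=2y$ and symmetrise under $\mathbf q\to-\mathbf q$, reading $1/y$ as a principal value. The boxes with numerators $1$, $L$ and $L^2$ are then

$$\mathcal B=-\frac{2T}y,\qquad4T,\qquad8(B_p+B_q)-8yT.$$

This gives the following contributions.

| | planar | crossed |
|---|---|---|
| $\sigma\sigma$ | $T'$ | $\mathcal B$ |
| $\sigma A$ | $2T-\bar qT'$ | $4T-(\bar q+2p^2)\mathcal B$ |
| $AA$ | $4(B_p+B_q+B_r)-2(\bar p+\bar q)T+\bar p\bar qT'$ | $8(B_p+B_q)-4(2y+3p^2+3q^2+8s)T+(\bar p+2q^2)(\bar q+2p^2)\mathcal B$ |

The seagull terms occur only for $AA$. Two seagulls give $-6B_r$, and a self-contracted seagull gives $6(B_p+B_q)$. A seagull contracted with both $Y$'s gives $8B_r+4(B_p+B_q)-4(p^2+q^2+y+4s)T$. The combination

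$$\kappa=16\,\big(\text{seagull}-\text{planar}-\tfrac12\,\text{crossed}\big)$$

yields (10).

### B Shape integrals and constants

The finite part of an integral over $x$ is the constant term of its Laurent expansion in the exponent of $x$.

**Even powers of $r$.** With $\ell=\ln|(1+x)/(1-x)|$ one has $\langle r^{-2}\rangle=\ell/(2x)$ and $\langle r^{-4}\rangle=(1-x^2)^{-2}$. The Mellin transforms are

$$\int_0^\infty dx\,x^a\langle r^{-2}\rangle=\frac\pi{2a}\tan\frac{\pi a}2,\qquad\int_0^\infty dx\,x^a\langle r^{-4}\rangle=\frac\pi4(a-1)\tan\frac{\pi a}2.$$

For odd $n$ it follows that

$$[x^n/r^2]=(n+2)^{-2},\qquad[x^n/r^4]=-\tfrac12. \tag{B.1}$$

For even $n$ both vanish, except for $[x^{-2}r^{-2}]=\pi^2/4$. Using $4x^2\sin^2\theta=2(1+x^2)r^2-(1-x^2)^2-r^4$ we obtain

$$\Big[\frac{\sin^2\theta}{xr^2}\Big]=\Big[\frac{\sin^2\theta}{x^3r^2}\Big]=\frac29,\qquad\Big[\frac{\sin^2\theta}{xr^4}\Big]=1,\qquad\Big[\frac{x\sin^2\theta}{r^4}\Big]=\Big[\frac{\sin^2\theta}{x^3r^4}\Big]=\frac59,$$

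$$\Big[\frac{\sin^2\theta}{x^2r^2}\Big]=\Big[\frac{\sin^2\theta}{r^4}\Big]=\Big[\frac{\sin^2\theta}{x^2r^4}\Big]=\frac{\pi^2}8. \tag{B.2}$$

**Odd powers of $r$.** Let $m=\min(1,x)$, $M=\max(1,x)$ and $\mathcal A={\rm arsinh}(m/M)/\sqrt{1+x^2}$. We define $I_i(n)=\int_0^\infty dx\,x^n\langle F_i\rangle$ for the following functions.

| $i$ | $F_i$ | $\langle F_i\rangle$ | $I_i(n)$ |
|---|---|---|---|
| 1 | $1/r$ | $1/M$ | $\frac1{n+1}-\frac1n$ |
| 2 | $c/r$ | $-m/(3M^2)$ | $\frac13\big(\frac1{n-1}-\frac1{n+2}\big)$ |
| 3 | $\sin^2\theta/r^3$ | $2/(3M^3)$ | $\frac23\big(\frac1{n+1}-\frac1{n-2}\big)$ |
| 4 | $c\sin^2\theta/r^3$ | $-2m/(5M^4)$ | $\frac25\big(\frac1{n-3}-\frac1{n+2}\big)$ |
| 5 | $1/(cr)$ | $-\mathcal A$ | see below |
| 6 | $\sin^2\theta/(cr^3)$ | $-(\mathcal A+m/M^2)/(1+x^2)$ | see below |

Fractions with a vanishing denominator are omitted.

The expression $(1+x^2)\mathcal A'+x\mathcal A$ equals $1$ for $x<1$ and $-1/x$ for $x>1$. Integration by parts therefore gives, for analytically continued $n$,

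$$(n+1)I_5(n)+(n+2)I_5(n+2)=\frac1{n+1}+\frac1{n+2},\qquad I_6(n)=(n-1)I_5(n-2)-\frac1n.$$

The map $x\to1/x$ gives $I_5(n)=I_5(-1-n)$ and $I_6(n)=I_6(1-n)$. The starting value is

$$I_5(0)=-\int_0^{{\rm arsinh}\,1}du\;u\Big(1+\frac1{\sinh u}\Big)=-\frac{\pi^2}8.$$

The finite parts are then

$$I_5(1)=0,\qquad I_5(2)=\frac34+\frac{\pi^2}{16},\qquad I_5(3)=\frac16,$$

$$I_6(1)=-1,\qquad I_6(2)=-\frac12-\frac{\pi^2}8,\qquad I_6(3)=\frac23.$$

**Integrals containing $t$.** For $f(p,q,r)$ of degree $-6$ we use two parametrisations:

$$[f]=\frac12\int_0^1x\,dx\int_{1-x}^{1+x}r\,dr\,\{f(1,x,r)+f(x,1,r)\},$$

$$[f]=\frac14\int_1^{2/\varepsilon}du\int_{-1}^1d(p-q)\;pq\,f\,\Big|_{r=1,\;p+q=u}.$$

The first is used only for convergent integrals. Its inner integrals $R_n=\int dr\,t^2r^n$ and $R_h=\int dr\,t^2/h^2$ are

$$R_1=\tfrac83x^3-\tfrac43x^4,\qquad R_0=\tfrac83x^3,\qquad R_{-1}=(1+x)^2\ell-2x-4x^2,$$

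$$R_{-2}=\frac{4x}{1-x}-2(1+x)\ell,\qquad R_{-3}=\ell+\frac{4x^2-2x}{(1-x)^2},$$

$$R_h=2x^2+4x-4(1+x)\ln(1+x).$$

For $n=-3,\dots,1$ the finite parts of $\int_0^1dx\,x^n\ell$ are $-1$, $2-2\ln2$, $\pi^2/4$, $2\ln2$ and $1$. In the next table $x$ runs from $0$ to $1$, and $u$ from $1$ to $2/\varepsilon$.

| | $f$ | reduced integral | $[f]$ |
|---|---|---|---|
| $J_1$ | $\frac{t^2}{p^2q^2r^4}$ | $\int du\,\frac{(u-1)^2}u\ln\frac{u+1}{u-1}$ | $\frac{\pi^2}4-5$ |
| $J_2$ | $\frac{t^2}{p^4q^4}$ | $\int dx\,x^{-3}R_1$ | $2$ |
| $J_3$ | $\frac{t^2(p^2+q^2)(p-q)^2}{p^4q^4r^4}$ | $\int dx\,x^{-3}(1+x^2)(1-x)^2R_{-3}$ | $\frac{\pi^2}2-2$ |
| $J_4$ | $\frac{t^2(p^2+q^2)}{p^4q^4r^2}$ | $\int dx\,x^{-3}(1+x^2)R_{-1}$ | $\frac{\pi^2}2+2$ |
| $J_5$ | $\frac{t^2}{pqr^4h^2}$ | $\frac12\int du\,\frac{(u-1)^2}{(u+1)^2}$ | $\frac12$ |
| $J_6$ | $\frac{t^2}{p^3qr^2h^2}$ | $2\int du\,\frac{u-1}{(u+1)^3}$ | $\frac12$ |
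| $J_7$ | $\frac{t^2\{r^2+(p-q)^2\}}{p^3q^3r^4}$ | $\int dx\,x^{-2}\{R_{-1}+(1-x)^2R_{-3}\}$ | $4$ |
| $J_8$ | $\frac{t^2}{p^4qrh^2}$ | $\frac12\int dx\,(1+x^{-3})R_h$ | $\frac13$ |
| $J_9$ | $\frac{t^2}{p^2q^3rh^2}$ | $\frac12\int dx\,(x^{-1}+x^{-2})R_h$ | $\frac72-\frac{\pi^2}3$ |
| $J_{10}$ | $\frac{t^2\{r^2+(p-q)^2\}}{p^4q^3r^3}$ | $\frac12\int dx\,(x^{-2}+x^{-3})\{R_0+(1-x)^2R_{-2}\}$ | $\frac{\pi^2}2-2$ |

Only $J_1$ and $J_5$ diverge. Their coefficients of $\ln(1/\varepsilon)$ are $-4$ and $-2$.
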